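\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand*{\hh}{\mathcal{H}}
\newcommand*{\kk}{\mathcal{K}}
\newcommand*{\mcal}{\mathscr{M}}
\newcommand*{\gqb}{\mathcal{Q}}
\newcommand*{\rbb}{\mathbb{R}}
\newcommand*{\dbbc}{\bar{\mathbb{D}}}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}
\newcommand*{\jd}[1]{\mathscr{N}(#1)}
\newcommand*{\ob}[1]{\mathscr{R}(#1)}
\newcommand*{\ogr}[1]{\boldsymbol{B}(#1)}
\newcommand*{\Tmat}{\big[\begin{smallmatrix} V & E \\ 0 & Q \end{smallmatrix}\big]}

\begin{document}
\title[Quasinormal extensions of Brownian-type operators]
{Quasinormal extension approach to subnormality of Brownian-type operators}
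\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chavan, Jab{\l}o\'nski, Jung and Stochel characterized the subnormal
Brownian-type operators of class $\gqb$ by means of the Taylor spectrum.
We give a short algebraic proof of their theorem, free of moment
sequences and measures. Both directions come from one commutator
identity. It shows that the spectral condition is already forced by
hyponormality and that, under this condition, an explicit $3\times 3$
block matrix is a quasinormal extension of the given operator.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
All Hilbert spaces below are complex. We write $\ogr{\hh,\kk}$ for the
space of bounded linear operators from $\hh$ to $\kk$, shortened to
$\ogr{\hh}$ when $\kk=\hh$. An operator $T$ has kernel $\jd{T}$, range
$\ob{T}$ and modulus $|T|=(T^*T)^{1/2}$. An operator $T\in\ogr{\hh}$ is
\emph{quasinormal} if it commutes with $T^*T$, \emph{subnormal} if it is
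the restriction of a normal operator to a closed invariant subspace, and
\emph{hyponormal} if $T^*T-TT^*\Ge 0$. The Taylor spectrum \cite{Tay1} of
a commuting pair $(A,B)$ is denoted by $\sigma(A,B)$; on the zero space it
is empty. Such a pair is a \emph{spherical contraction} if
$A^*A+B^*B\Le I$. We put $\rbb_+=[0,\infty)$ and
$\dbbc_+=\{(s,t)\in\rbb_+^2\colon s^2+t^2\Le 1\}$.

The following class was introduced by Chavan, Jab{\l}o\'nski, Jung and
Stochel \cite{CJJS1} in connection with the Cauchy dual subnormality
problem. It is modelled on the Brownian isometries of Agler and Stankus
\cite{AS}.

\begin{dfn}[{\cite[Definition~1.1]{CJJS1}}]
Let $\hh_1$ and $\hh_2$ be nonzero Hilbert spaces. An operator
$T=\Tmat\in\ogr{\hh_1\oplus\hh_2}$ is a \emph{Brownian-type operator of
class $\gqb$}, or simply \emph{of class $\gqb$}, if
\begin{align}\label{def}
V^*V=I,\qquad V^*E=0,\qquad
\text{$Q$ commutes with $E^*E$ and with $Q^*Q$.}
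\end{align}
\end{dfn}

Our aim is to give an elementary proof of the main result of \cite{CJJS1},
which reads as follows.

\begin{thm}[{\cite[Theorem~1.2]{CJJS1}}]\label{main}
Let $T=\Tmat$ be of class $\gqb$, put $\mcal=\overline{\ob{|E|}}$, and
denote by $P\in\ogr{\hh_2}$ the orthogonal projection onto $\mcal$. Then
$|Q|$, $|E|$ and $P$ commute with one another, so that $\mcal$ reduces
$|Q|$ and $|E|$, and the six statements below are equivalent:
\begin{enumerate}
\item[(i)] $T$ is subnormal,
\item[(ii)] $\sigma(|Q|,|E|)\cap(\rbb_+\times(0,\infty))\subseteq\dbbc_+$,
\item[(iii)] $\sigma(|Q|,|E|)\subseteq\dbbc_+\cup(\rbb_+\times\{0\})$,
\item[(iv)] $(|Q|P,|E|)$ is a spherical contraction,
\item[(v)] $(|Q|\big|_{\mcal},|E|\big|_{\mcal})$ is a spherical contraction,
\item[(vi)] $\sigma(|Q|\big|_{\mcal},|E|\big|_{\mcal})\subseteq\dbbc_+$.
\end{enumerate}
When they hold,
\begin{align}\label{more}
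\sigma(|Q|,|E|)\subseteq\big(\dbbc_+\cup(\rbb_+\times\{0\})\big)
\cap\big(\sigma(|Q|)\times\sigma(|E|)\big).
\end{align}
\end{thm}

The proof in \cite{CJJS1} computes $T^{*n}T^n$ for every $n$ and applies
Lambert's moment criterion for subnormality \cite{Lam}. The moment
condition is then localized with the joint spectral measure of
$(|Q|,|E|)$, and the resulting scalar moment problems are solved. The same
authors have recently extended the theorem to a subnormal lower right
entry \cite[Proposition~2.5 and Theorem~2.6]{CJJS3}, by finding signed
representing measures for the sequences $\{\|T^nh\|^2\}_{n=0}^\infty$ and
deciding when they are positive. We do not treat that larger class. For
contractions there is also a route through Agler's criterion \cite{Ag}.
It is taken by Badea and Suciu \cite[Theorem~3.4]{BS} for Cauchy duals of
regular concave operators, and the computation it needs in the class
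$\gqb$ is in \cite[Lemma~9.1 and Corollary~9.3]{CJJS1}. Each of these
arguments examines all powers of $T$ and obtains the normal extension from
a general existence theorem.

Here the extension is written down. With
\begin{align}\label{lambda}
\varLambda:=I-Q^*Q-E^*E\in\ogr{\hh_2},
\end{align}
the commutator of $T^*T$ and $T$ has $E\varLambda$ as its only possibly
nonzero entry. Multiplying this commutator by $T^*$ proves
(i)$\Rightarrow$(v). Conversely, under (v) that entry can be made to
vanish by adjoining one more copy of $Q$: if $E=U|E|$ is the polar
decomposition, then
\begin{align}\label{ext}
\widetilde T=\begin{bmatrix}
V & E & U(P\varLambda)^{1/2}\\
0 & Q & 0\\
0 & 0 & Q
\end{bmatrix}\in\ogr{\hh_1\oplus\hh_2\oplus\hh_2}
\end{align}
is quasinormal. The equivalence of (i), (iv) and (v) thus requires only
square roots and the polar decomposition. The polynomial spectral mapping
theorem is needed just to restate (v) as (ii), (iii) and (vi).

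Adjoining a defect operator as a new entry is a classical device of
dilation theory, see Halmos \cite{Hal}. Entrywise extensions of
Brownian-type operators, of which \eqref{ext} is an instance, were studied
in \cite{CJJS2}, where the goal is to make the lower right entry normal.
In \cite[Lemma~2.1]{CJJS2} the self-commutator is used to determine which
Brownian-type operators with normal entry are normal. To our knowledge,
the extension \eqref{ext} has not appeared before.

Section~\ref{S2} recalls textbook facts. The commutator identity and the
extension are in Section~\ref{S3}, and Theorem~\ref{main} is deduced from
them in Section~\ref{S4}.

\section{Prerequisites}\label{S2}
The square root of a positive operator $A$ is a norm limit of polynomials
in $A$, and $\overline{\ob{A}}$ is invariant under every operator
commuting with $A$. This gives the following rule.
\begin{align}\label{rule}
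\begin{minipage}{66ex}
\emph{If $X$ commutes with $A\Ge 0$, then $X$ and $X^*$ commute with
$A^{1/2}$ and with the orthogonal projection onto $\overline{\ob{A}}$.}
\end{minipage}
\end{align}
In the polar decomposition $E=U|E|$ of $E\in\ogr{\hh_2,\hh_1}$, the
partial isometry $U$ satisfies
\begin{align}\label{polar}
U^*U=P,\qquad UP=U,\qquad \ob{U}=\overline{\ob{E}},
\end{align}
where $P$ is the orthogonal projection onto $\overline{\ob{|E|}}$.

The next lemma goes back to Halmos \cite{Hal} and Brown \cite{Br}; see
\cite[Propositions~II.4.2 and~II.1.7]{Co}. We include a proof because,
together with \eqref{ext}, it yields a formula for a normal extension
of~$T$.

\begin{lem}\label{classic}
Subnormal operators are hyponormal, and quasinormal operators are
subnormal.
\end{lem}

\begin{proof}
If $N$ is a normal extension of $S\in\ogr{\hh}$ and $h\in\hh$, then $S^*h$
is the projection of $N^*h$ onto $\hh$. Hence
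$\|S^*h\|\Le\|N^*h\|=\|Nh\|=\|Sh\|$.

Let $R$ be quasinormal and put $C=R^*R-RR^*$, so that $CR=0$. The
selfadjoint operator $C$ vanishes on $\overline{\ob{R}}$, and
$\langle Ch,h\rangle=\|Rh\|^2$ for $h\in\ob{R}^\perp=\jd{R^*}$. Therefore
$C\Ge 0$, and $R^*CR=0$ gives $C^{1/2}R=0$. It follows that the extension
$N=\big[\begin{smallmatrix} R & C^{1/2}\\ 0 & R^*\end{smallmatrix}\big]$
of $R$ satisfies $N^*N=R^*R\oplus R^*R=NN^*$.
\end{proof}

The only property of the Taylor spectrum that we use is the polynomial
case of the spectral mapping theorem \cite[Theorem~4.8]{Tay2}: for
commuting $A,B\in\ogr{\hh}$ and every polynomial $p$ in two variables,
\begin{align}\label{smt}
\sigma(p(A,B))=p(\sigma(A,B)).
\end{align}
Suppose that $A$ and $B$ are also positive. Taking for $p$ the two
coordinate functions, we get
\begin{align}\label{prod}
\sigma(A,B)\subseteq\sigma(A)\times\sigma(B)\subseteq\rbb_+^2.
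\end{align}
If $p$ has real coefficients, then $p(A,B)$ is selfadjoint, so it is
positive exactly when its spectrum lies in $\rbb_+$. For such $p$,
\eqref{smt} and \eqref{prod} give
\begin{align}\label{pos}
p(A,B)\Ge 0\iff
\sigma(A,B)\subseteq\{(s,t)\in\rbb_+^2\colon p(s,t)\Ge 0\}.
\end{align}

\section{Quasinormal extensions of operators of class $\gqb$}\label{S3}
In this section $T=\Tmat$ is of class $\gqb$, $P$ is as in
Theorem~\ref{main} and $\varLambda$ is given by \eqref{lambda}. By
\eqref{def} and \eqref{rule}, $Q$ and $Q^*$ commute with $|Q|$ and $|E|$.
In particular $|E|$ commutes with $Q^*Q$, hence with $|Q|$. Applying
\eqref{rule} with $A=|E|$, we conclude that
\begin{align}\label{comm}
\text{\emph{$Q$, $|Q|$, $|E|$, $P$ and $\varLambda$ commute with one
another.}}
\end{align}

We start with the commutator computation.

\begin{lem}\label{key}
The following assertions hold:
\begin{enumerate}
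\item[(a)] $T$ is quasinormal if and only if $E\varLambda=0$,
\item[(b)] if $T$ is hyponormal, then $|E|\varLambda|E|\Ge 0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{def}, $T^*T=I\oplus(I-\varLambda)$. Since $Q$ commutes with
$\varLambda$,
\begin{align}\label{ident}
(T^*T)T-T(T^*T)=\begin{bmatrix}0 & E\varLambda\\ 0 & 0\end{bmatrix},
\end{align}
which is (a). Multiply \eqref{ident} on the left by $T^*$. As $V^*E=0$,
the result is
\begin{align*}
T^*(T^*T-TT^*)T=0\oplus E^*E\varLambda=0\oplus|E|\varLambda|E|,
\end{align*}
and (b) follows.
\end{proof}

Applying part (a) to a larger operator gives the extension.

\begin{pro}\label{qext}
If $P\varLambda\Ge 0$, then the operator $\widetilde T$ in \eqref{ext} is
a quasinormal extension of $T$. It is of class $\gqb$ relative to
$\hh_1\oplus(\hh_2\oplus\hh_2)$.
\end{pro}

\begin{proof}
The restriction of $\widetilde T$ to $\hh_1\oplus\hh_2\oplus\{0\}$ is $T$.
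Write
$\widetilde T=\big[\begin{smallmatrix} V & \widetilde E\\
0 & \widetilde Q\end{smallmatrix}\big]$, where
\begin{align*}
\widetilde Q=Q\oplus Q,\qquad \widetilde E=UL,\qquad
L=\begin{bmatrix}|E| & (P\varLambda)^{1/2}\end{bmatrix}
\in\ogr{\hh_2\oplus\hh_2,\hh_2}.
\end{align*}
By \eqref{comm} and \eqref{rule}, both entries of $L$ commute with $Q$ and
$Q^*$. Thus
\begin{align}\label{inter}
L\widetilde Q=QL,\qquad L\widetilde Q^*=Q^*L,\qquad
\widetilde QL^*=L^*Q.
\end{align}
Since $QP=PQ$, the quasinormal operator $\widetilde Q$ commutes with
$\widetilde E^*\widetilde E=L^*PL$. Also $V^*\widetilde E=0$, because
$\ob{U}=\overline{\ob{E}}\subseteq\jd{V^*}$. Hence $\widetilde T$ is of
class $\gqb$. Finally, $LL^*P=(|E|^2+P\varLambda)P=E^*E+P\varLambda$, so
\begin{align*}
\widetilde E\big(I-\widetilde Q^*\widetilde Q
-\widetilde E^*\widetilde E\big)
\overset{\eqref{inter}}{=}U(I-Q^*Q-LL^*P)L
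=U(I-P)\varLambda L\overset{\eqref{polar}}{=}0.
\end{align*}
By Lemma~\ref{key}(a) applied to $\widetilde T$, this operator is
quasinormal.
\end{proof}

\section{Proof of the criterion and some consequences}\label{S4}
\begin{proof}[Proof of Theorem~\ref{main}]
The commutation statement is part of \eqref{comm}. Condition (v) says that
$\langle\varLambda h,h\rangle\Ge 0$ for all $h\in\mcal$. Since
$P\varLambda=P\varLambda P$ and $\ob{|E|}$ is dense in $\mcal$, we have
\begin{align}\label{forms}
\mathrm{(v)}\iff P\varLambda\Ge 0\iff|E|\varLambda|E|\Ge 0.
\end{align}

(i)$\Rightarrow$(v) By Lemma~\ref{classic}, $T$ is hyponormal. Use
Lemma~\ref{key}(b) and \eqref{forms}.

(v)$\Rightarrow$(i) By \eqref{forms} and Proposition~\ref{qext}, $T$ has a
quasinormal extension, and hence a normal one by Lemma~\ref{classic}.

(iv)$\Leftrightarrow$(v) Relative to $\hh_2=\mcal\oplus\jd{|E|}$, the
operator $I-(|Q|P)^2-|E|^2$ equals $\varLambda|_{\mcal}\oplus I$.

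(v)$\Leftrightarrow$(vi) Apply \eqref{pos} to the pair
$(|Q|\big|_{\mcal},|E|\big|_{\mcal})$ and $p(s,t)=1-s^2-t^2$. (If
$\mcal=\{0\}$, both conditions hold trivially.)

(v)$\Leftrightarrow$(iii) Let $p(s,t)=t^2(1-s^2-t^2)$. Then
$p(|Q|,|E|)=|E|\varLambda|E|$, and the subset of $\rbb_+^2$ on which
$p\Ge 0$ is $\dbbc_+\cup(\rbb_+\times\{0\})$. Use \eqref{pos} and
\eqref{forms}.

The equivalence (ii)$\Leftrightarrow$(iii) and the passage from (iii) to
\eqref{more} are immediate from \eqref{prod}.
\end{proof}

Only hyponormality was used to prove (i)$\Rightarrow$(v), so two more
conditions can be added to the theorem.

\begin{cor}
For an operator $T$ of class $\gqb$, the following are equivalent:
\begin{enumerate}
\item[(a)] $T$ is hyponormal,
\item[(b)] $T$ has a quasinormal extension of class $\gqb$,
\item[(c)] $T$ is subnormal.
\end{enumerate}
\end{cor}

\begin{proof}
Lemma~\ref{key}(b), \eqref{forms} and Proposition~\ref{qext} give
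(a)$\Rightarrow$(b). Lemma~\ref{classic} gives
(b)$\Rightarrow$(c)$\Rightarrow$(a).
\end{proof}

If $T$ is a contraction of class $\gqb$, then $\varLambda\Ge 0$ because
$I-T^*T=0\oplus\varLambda$. We thus recover the subnormality of such
contractions \cite[Corollary~5.2]{CJJS1}, now with an explicit extension.
The following example shows what the extension does to the Taylor
spectrum.

\begin{exa}
Let $V$ be the unilateral shift on $\hh_1=\ell^2$ with standard basis
$\{e_n\}_{n=0}^\infty$, and let $\hh_2=\mathbb C$. For $s\Ge 0$ and $t>0$,
put $Qz=sz$ and $Ez=tze_0$. Then $T=\Tmat$ is of class $\gqb$ and
$\sigma(|Q|,|E|)=\{(s,t)\}$. By Lemma~\ref{key}, $T$ is quasinormal
exactly when $s^2+t^2=1$, and it fails to be hyponormal when $s^2+t^2>1$.
If $s^2+t^2\Le 1$, then the row
$L=\big[\,t\ \ \sqrt{1-s^2-t^2}\,\big]$ has norm $\sqrt{1-s^2}$, whence
\begin{align*}
\sigma(|\widetilde Q|,|\widetilde E|)
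=\big\{(s,0),\,(s,\sqrt{1-s^2})\big\}.
\end{align*}
Passing from $T$ to $\widetilde T$ therefore replaces the point $(s,t)$ by
the point of the horizontal axis below it and the point of the unit circle
above it. \hfill$\diamondsuit$
\end{exa}

\end{document}
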